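\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}~~}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{theo}{Theorem}

\title{Optimal rates for quadratic discriminant analysis\\ under a separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax excess risk of classification between two Gaussian distributions on $\R^d$ with unknown means and unknown, possibly different, covariance matrices. Our bounds match up to constant factors, jointly in the sample size, the dimension, the sparsity of the Bayes score, the class proportions and a separation distance. Let $\eps^2=d^2/n$, or its sparse analogue. The rate $\eps^2$, familiar from linear discriminant analysis, is not achievable. The optimal rate is $\eps^2\log(1/\eps)$ when the separation exceeds the absolute log-odds of the two classes, and $\eps^{3/2}$ when the classes are unbalanced and the separation is at most this threshold. Nothing is assumed on the distribution of the score. The proofs build on the approach of Gadat, Gerchinovitz and Marteau \cite{GGM} and on a new dimension-free margin inequality for Gaussian likelihood ratios.
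\end{abstract}

\section{Introduction}

In binary supervised classification, one observes $n$ independent copies $(X_i,Y_i)_{1\leq i\leq n}$ of a pair $(X,Y)$ with $Y\in\{0,1\}$, and uses them to predict the label of a new input $X$. The two oldest models for this task take $X$ to be Gaussian in each class. They lead to linear discriminant analysis (LDA) when the classes share their covariance matrix, and to quadratic discriminant analysis (QDA) when they do not. General accounts can be found in \cite{And03,DGL96}.

The linear case is well understood; see, e.g., \cite{CZ19,BW23} for high-dimensional results. The role of the distance $\Delta$ between the classes was made explicit by Gadat, Gerchinovitz and Marteau \cite{GGM} in a white noise model. If the parameters can be estimated at rate $\eps$, their minimax excess risk is $\min\{\eps,\eps^2/\Delta\}$ up to logarithmic factors. The explanation is that the separation alone forces a margin condition in the sense of \cite{MT99,AT07}.

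Less is known in the quadratic case. Risk bounds for regularized rules were obtained in \cite{Gir08,LS15,FKLZ15,JWL18}, and functional versions were studied in \cite{WSCL24}. The closest result to ours is due to Cai and Zhang \cite{CZ21}. For $s$-sparse parameters, they prove an upper bound of order $s\log(d)\log^2(n)/n$ and a lower bound of order $s\log(d)/n$. They \emph{assume} that the Bayes score has a bounded density near zero. Such an assumption does not follow from Gaussianity, and Meng and Rei{\ss} \cite{MR26} recently gave examples of Gaussian processes for which a linear margin bound fails. To our knowledge, the minimax rate of QDA has remained unknown, even in fixed dimension and for well separated classes. This paper identifies it.

\parhead{Our Gaussian model.} We suppose that, for $k\in\{0,1\}$,
\begin{equation}\label{eq:model}
\PR(Y=k)=w_k\,,\qquad X\mid\{Y=k\}\;\sim\;P_k=\cN(\mu_k,\Sigma_k)\,,
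\end{equation}
where $\mu_k\in\R^d$ and $\Sigma_k$ is positive definite. The parameter $\theta=(w_1,P_0,P_1)$ is unknown. We write $f_k$ for the density of $P_k$, and define the \emph{log-odds} and the \emph{score} by
\[
\kappa:=\log\frac{w_1}{w_0}\,,\qquad Q:=\kappa+\log\frac{f_1}{f_0}\,.
\]
The score is a polynomial of degree at most two. It involves at most $p:=d(d+3)/2$ non-constant monomials $x_i$ and $x_ix_j$. We measure the \emph{separation} of the classes by the number $D=D(P_0,P_1)\geq0$ such that
\begin{equation}\label{eq:sep}
\cosh D=\Bigl(\int\sqrt{f_0f_1}\Bigr)^{-2}.
\end{equation}
This is an increasing function of the Hellinger distance $H:=(1-\int\sqrt{f_0f_1})^{1/2}$, and $D\sim2H$ as $H\to0$. The scale is chosen so that $D(\cN(0,1),\cN(0,e^{2u}))=|u|$.

\parhead{Some notation.} The \emph{excess risk} of a map $\Phi:\R^d\to\{0,1\}$ is
\[
\cE_\theta(\Phi):=\PR_\theta(\Phi(X)\neq Y)-\inf_{\Phi'}\PR_\theta(\Phi'(X)\neq Y)\,.
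\]
A \emph{classifier} $\hat\Phi$ is such a map built from the sample, and we study $\E_\theta\,\cE_\theta(\hat\Phi)$ uniformly over two kinds of sets.
\begin{itemize}
\item $\Theta(\kappa,\Delta)$ contains all parameters with log-odds $\kappa$ and $D(P_0,P_1)\geq\Delta$. The means and the covariance matrices are otherwise arbitrary.
\item $\Theta_s(\kappa,\Delta,M)$, for $1\leq s\leq p$, is the subset on which $Q$ has at most $s$ non-constant monomials and $\E\,Q(X)^2\leq M^2$.
\end{itemize}
The estimation rate is $\eps_s:=1\wedge\sqrt{s\log(ep/s)/n}$. In particular, $\eps_p$ is of the order of $1\wedge d/\sqrt n$. All our bounds are expressed through the function
\begin{equation}\label{eq:omega}
\omega(t):=\frac{t^2\,\log(e+g/t)}{\sqrt{(|\kappa|+g+t)(g+t)}}\,,\qquad\text{where}\quad g:=(\Delta-|\kappa|)_+\,.
\end{equation}

\parhead{Main contributions and outline of the paper.} Section~\ref{s:prelim} establishes the margin inequality on which the analysis rests. The results that follow hold for $|\kappa|$ and $\Delta$ in a bounded range.
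\begin{itemize}
\item In Section~\ref{s:upper} we analyze the textbook QDA rule and a sparse logistic rule. Neither of them uses $\kappa$ or $\Delta$.
\begin{theo}[A]
The plug-in QDA classifier has excess risk $\lesssim\omega(\eps_p)$ on $\Theta(\kappa,\Delta)$. Logistic regression on the best $s$ monomials has excess risk $\lesssim\omega(\eps_s)$ on $\Theta_s(\kappa,\Delta,M)$.
\end{theo}
\item In Section~\ref{s:minimax} we show that both bounds are optimal, logarithms included.
\begin{theo}[B]
Let $d\geq3$ and $s\geq3$, and let $M$ be large enough. Every classifier has worst-case excess risk $\gtrsim\omega(\eps_p)$ on $\Theta(\kappa,\Delta)$ and $\gtrsim\omega(\eps_s)$ on $\Theta_s(\kappa,\Delta,M)$.
\end{theo}
\item In Section~\ref{s:regimes} we read off a phase transition located exactly at $\Delta=|\kappa|$.
\begin{theo}[C]
Let $\kappa$ and $\Delta$ be fixed, $d\geq3$ and $n\geq2d^2$. The minimax excess risk of QDA is of order
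\[
\begin{cases}
(d^2/n)^{1/2}&\text{if }\Delta=\kappa=0\,,\\
(d^2/n)^{3/4}&\text{if }\Delta\leq|\kappa|\text{ and }\kappa\neq0\,,\\
(d^2/n)\log(n/d^2)&\text{if }\Delta>|\kappa|\,.
\end{cases}
\]
\end{theo}
\end{itemize}

Two ideas are taken from \cite{GGM}. The first is to derive the margin behavior from the separation instead of assuming it. The second is to prove the lower bound with distributions that share one fixed component, which guarantees the separation, and differ by many small ones. In the linear case all fixed components of a given size are equivalent. In the quadratic case they are not, and the main task is to find the worst one and to prove that it is the worst. The proofs are in Appendix~\ref{a:upper} (upper bounds) and Appendix~\ref{a:lower} (lower bound).

\parhead{Other useful notation.} Throughout, $K\geq1$ is fixed, $|\kappa|\leq K$ and $0\leq\Delta\leq K$. The positive constants $c,C$ and those hidden in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $K$, and also on $M$ in the sparse upper bound. They never depend on $n,d,s,\kappa$ or $\Delta$. We write $\E_k$ for the expectation under $X\sim P_k$, $P_X$ for the law of $X$, and $\varphi$ for the standard Gaussian density in any dimension. A \emph{quadratic} is a polynomial of degree at most two.

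\section{Preliminary results}\label{s:prelim}

\subsection{Bayes classifier}

The regression function of Model~\eqref{eq:model} is $\eta=e^Q/(1+e^Q)$. The Bayes classifier is thus $\Phi^\star=\one{Q\geq0}$, and
\begin{equation}\label{eq:excess}
\cE_\theta(\Phi)=\int|w_1f_1-w_0f_0|\,\one{\Phi\neq\Phi^\star}=\E\Bigl[\tanh\bigl(|Q(X)|/2\bigr)\one{\Phi(X)\neq\Phi^\star(X)}\Bigr].
\end{equation}
An affine change of variables maps $P_0$ to $\cN(0,I_d)$ and $P_1$ to a product $\bigotimes_j\cN(\nu_j,v_j)$. It preserves $D$ and the degree of polynomials. In these coordinates,
\begin{equation}\label{eq:canon}
L:=\log\frac{f_1}{f_0}=\sum_{j=1}^dq_j(x_j)\,,\qquad q_j(x)=a_jx^2+b_jx+\text{const}\,,\qquad a_j=\frac{v_j-1}{2v_j}\,,\quad b_j=\frac{\nu_j}{v_j}\,.
\end{equation}
The variance of $L$ under $P_0$ is $\sigma^2=\sum_j\sigma_j^2$, where $\sigma_j^2=2a_j^2+b_j^2$. The next lemma is proved in Appendix~\ref{a:gauss}. Its first part is standard (see, e.g., \cite{DMR18}), and its last part is the origin of the threshold $\Delta=|\kappa|$.

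\begin{lem}\label{lem:gauss}
Consider any two nondegenerate Gaussian distributions, and set $\rho^2=\sum_j(\log^2v_j+\nu_j^2)$.
\begin{enumerate}
\item[(i)] With absolute constants, $H\asymp1\wedge D\asymp1\wedge\sigma\asymp1\wedge\|L\|_{L^2(P_0)}\asymp1\wedge\rho$.
\item[(ii)] If $D_1$ and $D'$ are the separations in the first coordinate and in the remaining ones, then $D\leq D_1+D'$.
\item[(iii)] If $v_1\neq1$, the extreme value $q^*$ of $q_1$ satisfies $|q^*|=\frac12|\log v_1|+\frac{\nu_1^2}{2|v_1-1|}\geq D_1$.
\end{enumerate}
\end{lem}

\subsection{Control of the margin in the quadratic model}

We define
\[
\ell(x):=\frac{\log(e+x)}{\sqrt{1+x}}\,,\qquad\psi(t):=\frac{\omega(t)}{t}=\sqrt{\frac{t}{|\kappa|+g+t}}\;\ell(g/t)\,.
\]
Since $2(1+x)\leq(e+x)\log(e+x)$ for $x\geq0$, the function $\ell$ is decreasing, and $\ell(0)=1$. Moreover $\ell(rx)\leq r^{-1/2}\ell(x)$ for $0<r\leq1$. Hence $\psi$ is nondecreasing, while \eqref{eq:omega} shows that $\psi(t)/t$ is decreasing. It follows that
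\begin{equation}\label{eq:reg}
\omega(x)\leq(1+x^2/t^2)\,\omega(t)\quad\text{for all }x,t>0\,,\qquad\text{and}\qquad\omega(t)\geq ct^2\quad\text{for }t\leq3\,.
\end{equation}

\begin{prop}\label{prop:margin}
Let $\theta\in\Theta(\kappa,\Delta)$, $k\in\{0,1\}$ and $t>0$. For every nonnegative polynomial $R$ of degree at most $8$,
\[
\E_k\bigl[R\,\one{|Q|\leq t}\bigr]\leq C\,\|R\|_{L^2(P_k)}\,\psi(t)\,.
\]
\end{prop}

The proof is given in Appendix~\ref{a:margin}. With $R=1$ this is a margin bound. For balanced classes it is of order $(t/\Delta)\log(e+\Delta/t)$, whereas the general inequality of Carbery and Wright \cite{CW01} for quadratics only gives the square root of $t/\Delta$. The weight $R$ expresses that an estimation error cannot concentrate near the decision boundary. It saves the logarithmic factors that would come from truncating this error.

\section{Upper bounds on the excess risk}\label{s:upper}

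\subsection{Two classifiers}

\textit{Plug-in rule.} Let $N_k$ be the number of observations with label $k$, and set $\hat w_k=(N_k+1)/(n+2)$. If $N_k>d$, let $\hat P_k$ be the Gaussian distribution with the sample mean and the unbiased sample covariance matrix of class $k$. Otherwise, let $\hat P_k=\cN(0,I_d)$. Writing $\hat f_k$ for its density, we set
\[
\hat\Phi_{\mathrm{QDA}}:=\one{\hat w_1\hat f_1\geq\hat w_0\hat f_0}\,.
\]
\textit{Sparse logistic rule.} Let $h(q)=\log(1+e^q)$. Among the quadratics $F$ with at most $s$ non-constant monomials, let $\hat Q_s$ minimize $n^{-1}\sum_i[h(F(X_i))-Y_iF(X_i)]$ to within $1/n$. We set $\hat\Phi_s:=\one{\hat Q_s\geq0}$.

\subsection{From estimation error to excess risk}

The following deterministic inequalities, proved in Appendix~\ref{a:comp}, apply to any estimator.

\begin{prop}\label{prop:comp}
Let $\theta\in\Theta(\kappa,\Delta)$.
\begin{enumerate}
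\item[(i)] For every quadratic $F$, we have $\cE_\theta(\one{F\geq0})\leq C\,\omega\bigl(\|F-Q\|_{L^2(P_X)}\bigr)$.
\item[(ii)] For all nondegenerate Gaussian distributions $\hat P_0,\hat P_1$ and all weights $\hat w_1=1-\hat w_0\in(0,1)$,
\[
\cE_\theta\bigl(\one{\hat w_1\hat f_1\geq\hat w_0\hat f_0}\bigr)\leq C\,\omega(\hat x)\,,\qquad\text{where}\quad\hat x:=|\hat w_1-w_1|+H(\hat P_0,P_0)+H(\hat P_1,P_1)\,.
\]
\end{enumerate}
\end{prop}

Part (ii) is not a special case of part (i). When $P_0$ and $P_1$ are far apart, $\hat f_0/f_0$ is not controlled under $P_1$, so the score may be poorly estimated in $L^2(P_X)$.

\subsection{Estimation error}

The proof of the next lemma uses classical tools and is deferred to Appendix~\ref{a:est}.

\begin{lem}\label{lem:est}
\begin{enumerate}
\item[(i)] For the plug-in rule and $\theta\in\Theta(\kappa,\Delta)$, we have $\E_\theta\,\hat x^2\leq C\eps_p^2$.
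\item[(ii)] For $\theta\in\Theta_s(\kappa,\Delta,M)$, we have $\E_\theta\bigl[1\wedge\|\hat Q_s-Q\|_{L^2(P_X)}^2\bigr]\leq C\eps_s^2$.
\end{enumerate}
\end{lem}

\subsection{Convergence rates}

\begin{thm}\label{thm:upper}
For all $n,d\geq1$, $1\leq s\leq p$, $|\kappa|\leq K$ and $\Delta\in[0,K]$,
\[
\sup_{\theta\in\Theta(\kappa,\Delta)}\E_\theta\,\cE_\theta(\hat\Phi_{\mathrm{QDA}})\leq C\,\omega(\eps_p)\,,\qquad\sup_{\theta\in\Theta_s(\kappa,\Delta,M)}\E_\theta\,\cE_\theta(\hat\Phi_s)\leq C\,\omega(\eps_s)\,.
\]
The first constant depends only on $K$, and the second only on $K$ and $M$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:comp}(ii) and \eqref{eq:reg}, $\cE_\theta(\hat\Phi_{\mathrm{QDA}})\leq C(1+\hat x^2/\eps_p^2)\,\omega(\eps_p)$. We take expectations and apply Lemma~\ref{lem:est}(i). For the second bound, an excess risk is at most $1\leq C\omega(1)$, so Proposition~\ref{prop:comp}(i) remains true with $1\wedge\|F-Q\|_{L^2(P_X)}$ inside $\omega$. We conclude in the same way with Lemma~\ref{lem:est}(ii).
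\end{proof}

\begin{rem}[Comparison with earlier bounds]\leavevmode
\begin{itemize}
\item If $\Sigma_0^{-1}-\Sigma_1^{-1}$ has $s_1$ nonzero entries and $\Sigma_1^{-1}(\mu_1-\mu_0)$ has $s_2$, then $Q$ has at most $2s_1+s_2$ non-constant monomials. Our sparsity condition therefore covers that of \cite{CZ21}. We need no bound on the eigenvalues and no assumption on the density of $Q(X)$.
\item For balanced classes, a bounded density of $Q(X)$ near zero forces $D$ to be bounded from below, by Lemma~\ref{lem:gauss}(i). In that case Theorem~\ref{thm:upper} lowers the factor $\log^2(n)$ of \cite{CZ21} to $\log(e/\eps_s)$, on a larger set. On the other hand, their rule solves convex programs, while $\hat\Phi_s$ searches over supports.
\item Proposition~\ref{prop:comp}(ii) does not depend on how $\hat P_0$ and $\hat P_1$ are obtained. Any Hellinger guarantee for a robust, private or structured Gaussian estimator thus yields an excess risk bound.
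\end{itemize}
\end{rem}

\section{Lower bounds on the excess risk}

\subsection{A general minimax lower bound}\label{s:minimax}

\begin{thm}\label{thm:lower}
There exist $c>0$ and $M_0$, depending only on $K$, with the following property. For all $n\geq1$, $d\geq3$, $3\leq s\leq p$, $|\kappa|\leq K$, $\Delta\in[0,K]$ and $M\geq M_0$, every classifier $\hat\Phi$ satisfies
\[
\sup_{\theta\in\Theta_s(\kappa,\Delta,M)}\E_\theta\,\cE_\theta(\hat\Phi)\geq c\,\omega(\eps_s)\,.
\]
In particular, the choice $s=p$ gives $\sup_{\theta\in\Theta(\kappa,\Delta)}\E_\theta\,\cE_\theta(\hat\Phi)\geq c\,\omega(\eps_p)$.
\end{thm}

The proof is in Appendix~\ref{a:lower}. The bound holds even if the learner knows $\kappa$ and $P_0$, and the covariance matrices involved have eigenvalues between two positive constants. The hard instances are small perturbations of a score of the form $A'x_2^2-Ax_1^2$. Its decision boundary consists of two crossing hyperplanes, and the Gaussian mass of the set where it is small produces the logarithm in \eqref{eq:omega}. As $\Delta$ decreases to $|\kappa|$, the two hyperplanes merge and the score becomes a square. This produces the exponent $3/2$.

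\subsection{The three regimes}\label{s:regimes}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the minimax excess risk is of order $\omega(\eps)$, with $\eps=\eps_p$ or $\eps=\eps_s$. Theorem (C) follows by inspecting \eqref{eq:omega}.
\begin{itemize}
\item If $\kappa=0$, the rate is $\eps^2\log(e+\Delta/\eps)/(\Delta+\eps)$. It equals the slow rate $\eps$ for $\Delta\lesssim\eps$. For $\Delta\gg\eps$, it exceeds the rate $\eps^2/\Delta$ of the linear case by an unavoidable logarithm.
\item If $\Delta\leq|\kappa|$, the rate is $\eps^{3/2}/\sqrt{|\kappa|+\eps}$, whatever the value of $\Delta$. For fixed $\kappa\neq0$, a bound of order $\eps^2$ times logarithms, as in \cite{CZ21}, is thus impossible without an extra assumption such as theirs.
\item If $\Delta>|\kappa|$ are fixed, the rate is $\eps^2\log(e/\eps)$. The passage from the previous regime to this one begins when $\Delta-|\kappa|$ is of order $\eps$.
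\end{itemize}
We do not address the lower bound for $d\leq2$, the dependence on $\Delta$ as $\Delta\to\infty$, or the exact rate on the smaller set of \cite{CZ21}, where the density of the score is constrained.

\appendix

\section{Proof of the upper bounds}\label{a:upper}

We repeatedly use Gaussian hypercontractivity \cite[Theorem~5.10]{Jan97}. For a polynomial $R$ of degree at most $k$ and any Gaussian measure,
\begin{equation}\label{eq:hyper}
\|R\|_r\leq(r-1)^{k/2}\|R\|_2\qquad\text{for all }r\geq2\,.
\end{equation}
In particular, $\|RR'\|_2\leq C\|R\|_2\|R'\|_2$ for polynomials of bounded degree.

\subsection{Proof of Lemma~\ref{lem:gauss} (Gaussian computations)}\label{a:gauss}

Set $u_j=\frac12\log v_j$. Direct integration gives
\begin{equation}\label{eq:cosh}
\cosh D=\prod_j\cosh(u_j)\exp\Bigl(\frac{\nu_j^2}{2(1+v_j)}\Bigr)\,,\qquad-\E_0L=\frac12\sum_j\Bigl(\frac1{v_j}-1+\log v_j+\frac{\nu_j^2}{v_j}\Bigr).
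\end{equation}
(i) The relation $H^2=1-(\cosh D)^{-1/2}$ gives $H\asymp1\wedge D$. If $|\log v_j|>1$ for some $j$, then $D$, $\sigma$, $\|L\|_{L^2(P_0)}$ and $\rho$ are all bounded from below. Otherwise $\log\cosh D\asymp\sigma^2\asymp\rho^2$ and $|\E_0L|\lesssim\rho^2$, which proves the claim.

\noindent(ii) We have $\cosh D=\cosh D_1\cosh D'\leq\cosh(D_1+D')$.

\noindent(iii) Completing the square gives $q^*=-u_1-\nu_1^2/(2(v_1-1))$, and both terms have the same sign. Let $y=\nu_1^2/(2|v_1-1|)$. The function $\log\cosh$ is convex and $\tanh|u_1|=|v_1-1|/(v_1+1)$. Therefore
\[
\cosh(|u_1|+y)\geq\cosh(u_1)\,e^{y\tanh|u_1|}=\cosh D_1\,.\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:margin} (control of the margin)}\label{a:margin}

Exchanging the labels changes the signs of $Q$ and $\kappa$ and leaves $\psi$ unchanged. We may thus take $k=0$ and work in the coordinates~\eqref{eq:canon}, ordered so that $\sigma_1=\max_j\sigma_j$. We set $\sigma'^2=\sigma^2-\sigma_1^2$. In this proof, $\E$ and $\|\cdot\|$ refer to $\cN(0,I_d)$ and its $L^2$ norm.

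\parhead{Step 1: a weighted small ball bound.} We first show that every nonnegative polynomial $R$ of degree at most $12$ satisfies
\begin{equation}\label{eq:fourier}
\E\bigl[R\,\one{|Q|\leq t}\bigr]\leq C\|R\|\sqrt{\frac t{\sigma+t}}\;\ell(\sigma'/t)\,.
\end{equation}
Without a weight, bounds of this type are classically obtained from the characteristic function; see, e.g., \cite{GNSU19} for positive quadratic forms. We handle the weight by a decoupling argument.

Let $\lambda\in\R$ and $F=e^{i\lambda Q}$, and denote by $\Pi_mF$ the projection of $F$ on the Hermite polynomials of degree $m$. Let $U,V$ be independent $\cN(0,I_d)$ vectors, and set $Z^\pm=(\sqrt3\,U\pm V)/2$. These are standard Gaussian vectors with correlation $1/2$, so Mehler's formula gives $\sum_m2^{-m}\|\Pi_mF\|^2=\E\,F(Z^+)\overline{F(Z^-)}$. Moreover,
\[
Q(Z^+)-Q(Z^-)=\sum_jV_j(\sqrt3\,a_jU_j+b_j)\,.
\]
Integrating over $V$ and then over $U$, and using $e^x\geq1+x$, we obtain
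\[
\sum_m2^{-m}\|\Pi_mF\|^2=\prod_j(1+3\lambda^2a_j^2)^{-1/2}\exp\Bigl(-\frac{\lambda^2b_j^2}{2(1+3\lambda^2a_j^2)}\Bigr)\leq\prod_j(1+\lambda^2\sigma_j^2)^{-1/2}.
\]
Now $\sum_{i<j}\sigma_i^2\sigma_j^2=\frac12\sum_j\sigma_j^2(\sigma^2-\sigma_j^2)\geq\frac12\sigma^2\sigma'^2$. Expanding the product up to second order thus gives
\[
\prod_j(1+\lambda^2\sigma_j^2)\geq1+\lambda^2\sigma^2+\tfrac12\lambda^4\sigma^2\sigma'^2\geq\tfrac12(1+\lambda^2\sigma^2)(1+\lambda^2\sigma'^2)\,.
\]
Since $R$ is orthogonal to the Hermite polynomials of degree above $12$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cf}
\bigl|\E\,Re^{i\lambda Q}\bigr|\leq\|R\|\Bigl(\sum_{m\leq12}\|\Pi_mF\|^2\Bigr)^{1/2}\leq\frac{C\|R\|}{\sqrt{(1+|\lambda|\sigma)(1+|\lambda|\sigma')}}\,.
\end{equation}
As in Esseen's concentration inequality, we next use the Fej\'er kernel:
\[
\one{|x|\leq t}\leq2\Bigl(\frac{\sin(x/2t)}{x/2t}\Bigr)^2=2t\int_{-1/t}^{1/t}(1-t|\lambda|)\,e^{i\lambda x}\,d\lambda\,.
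\]
We take $x=Q$, multiply by $R\geq0$ and apply \eqref{eq:cf}. Since $1+\lambda\sigma\geq\lambda(\sigma+t)$ for $0\leq\lambda\leq1/t$,
\[
\E\bigl[R\,\one{|Q|\leq t}\bigr]\leq\frac{C\|R\|\,t}{\sqrt{\sigma+t}}\int_0^{1/t}\frac{d\lambda}{\sqrt{\lambda(1+\lambda\sigma')}}=2C\|R\|\sqrt{\frac t{\sigma+t}}\;\frac{\arsinh\sqrt{\sigma'/t}}{\sqrt{\sigma'/t}}\,,
\]
where the last ratio equals $1$ if $\sigma'=0$. This proves \eqref{eq:fourier}, because $\arsinh(\sqrt x)/\sqrt x\lesssim\ell(x)$.

\parhead{Step 2: using the separation.} Let $R$ have degree at most $8$, and let $c_*\in(0,1)$ be a sufficiently small constant depending on $K$.

\medskip\noindent\textbf{Case 1: $g=0$.} Here $\psi(t)=\sqrt{t/(|\kappa|+t)}$. If $\sigma\geq c_*|\kappa|$ or $t\geq|\kappa|/2$, the result follows from \eqref{eq:fourier} and $\ell\leq1$. Otherwise $\sigma$ is small, so that $\|L\|\lesssim\sigma$ by Lemma~\ref{lem:gauss}(i). Moreover $|Q|\leq t$ implies $|L|\geq|\kappa|/2$. Applying \eqref{eq:fourier} to the weight $R\,(2L/\kappa)^2$ gives
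\[
\E\bigl[R\,\one{|Q|\leq t}\bigr]\lesssim\|R\|\,\frac{\sigma^2}{\kappa^2}\sqrt{\frac t{\sigma+t}}\lesssim\|R\|\sqrt{\frac t{|\kappa|}}\lesssim\|R\|\,\psi(t)\,.
\]
In the two remaining cases $g>0$. Then $|\kappa|+g=\Delta$, and $\sigma\gtrsim1\wedge D\gtrsim\Delta$ by Lemma~\ref{lem:gauss}(i).

\medskip\noindent\textbf{Case 2: $g>0$, and $\sigma'\geq c_*g$ or $t\geq g/8$.} Under either condition $\ell(\sigma'/t)\lesssim\ell(g/t)$, and \eqref{eq:fourier} gives the result.

\medskip\noindent\textbf{Case 3: $g>0$, $\sigma'<c_*g$ and $t<g/8$.} Write $L=q_1(x_1)+L'$. The term $L'$ is the log-likelihood ratio of the last $d-1$ coordinates, and it has variance $\sigma'^2$. By Lemma~\ref{lem:gauss}(i), $\|L'\|\lesssim\sigma'$ and $D'\lesssim\sigma'$. For $c_*$ small enough we thus have $D'\leq g/2$, and Lemma~\ref{lem:gauss}(ii) gives
\begin{equation}\label{eq:D1}
D_1\geq|\kappa|+g/2\geq\Delta/2\,,\qquad\text{hence also}\qquad\sigma_1\gtrsim\Delta\,.
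\end{equation}
We split the expectation according to the size of $L'$. First, applying \eqref{eq:fourier} to the weight $R\,(8L'/g)^2$ and using $\ell(rx)\leq r^{-1/2}\ell(x)$ with $r=\sigma'/g$,
\[
\E\bigl[R\,\one{|Q|\leq t,\ |L'|>g/8}\bigr]\lesssim\|R\|\,(\sigma'/g)^{3/2}\sqrt{\frac t{\Delta+t}}\;\ell(g/t)\leq\|R\|\,\psi(t)\,.
\]
Second, if $|Q|\leq t$ and $|L'|\leq g/8$, then $|q_1(x_1)|\leq|\kappa|+g/4$. We claim that the derivative of $q_1$ satisfies
\begin{equation}\label{eq:slope}
q_1'(x)^2\gtrsim\Delta g\qquad\text{whenever}\quad|q_1(x)|\leq|\kappa|+g/4\,.
\end{equation}
If $a_1=0$, then $q_1'(x)^2=\sigma_1^2\gtrsim\Delta^2\geq\Delta g$. If $a_1\neq0$, then $|q^*|\geq|\kappa|+g/2$ by Lemma~\ref{lem:gauss}(iii) and \eqref{eq:D1}. Consequently,
\[
q_1'(x)^2=4|a_1|\,|q_1(x)-q^*|\geq4|a_1|\,|q^*|\Bigl(1-\frac{|\kappa|+g/4}{|\kappa|+g/2}\Bigr)\geq|a_1|\,|q^*|\,\frac g\Delta\,.
\]
It remains to check that $|a_1||q^*|\gtrsim\Delta^2$. If $|a_1|\geq1/4$, this follows from $|q^*|\geq\Delta/2$ and $\Delta\leq K$. If $|a_1|<1/4$, then $v_1\in(2/3,2)$ and
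\[
|a_1||q^*|=\tfrac12|a_1\log v_1|+\tfrac14b_1^2v_1\gtrsim\sigma_1^2\gtrsim\Delta^2\,.
\]
This proves \eqref{eq:slope}.

Now fix $x'=(x_2,\ldots,x_d)$ with $|L'(x')|\leq g/8$. The condition $|Q|\leq t$ confines $q_1(x_1)$ to an interval of length $2t$, and $q_1$ has at most two monotone branches. By \eqref{eq:slope}, the corresponding set of $x_1$ has Lebesgue measure at most $Ct/\sqrt{\Delta g}$. All norms on univariate polynomials of degree at most $8$ are equivalent, so
\[
\sup_{x_1}R(x_1,x')\varphi(x_1)\leq C\Bigl(\int R(x_1,x')^2\varphi(x_1)\,dx_1\Bigr)^{1/2}.
\]
Integrating over $x'$ and using $t\leq g\leq\Delta$, we obtain
\[
\E\bigl[R\,\one{|Q|\leq t,\ |L'|\leq g/8}\bigr]\lesssim\|R\|\,\frac t{\sqrt{\Delta g}}\lesssim\|R\|\,\psi(t)\,.\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:comp} (comparison inequalities)}\label{a:comp}

We first prove that, for $k\in\{0,1\}$ and every quadratic $G$ with $\|G\|_{L^2(P_k)}\leq x$,
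\begin{equation}\label{eq:peel}
\E_k\bigl[|Q|\,\one{|Q|\leq|G|}\bigr]\leq C\,\omega(x)\,.
\end{equation}
The set $\{|Q|\leq x\}$ contributes at most $Cx\psi(x)$, by Proposition~\ref{prop:margin} with $R=1$. For $j\geq0$, on the set $\{2^jx<|Q|\leq2^{j+1}x\}$ the integrand is at most $2^{j+1}x\,G^4/(2^jx)^4$. By \eqref{eq:hyper}, $\|G^4\|_{L^2(P_k)}\leq7^4x^4$. Proposition~\ref{prop:margin} with $R=G^4$ therefore bounds the contribution of this set by
\[
C\,2^{-3j}x\,\psi(2^{j+1}x)\leq2C\,2^{-2j}x\,\psi(x)\,.
\]
Summing over $j$ gives \eqref{eq:peel}.

\medskip\noindent(i) If $\one{F\geq0}\neq\Phi^\star$ at some point, then $|Q|\leq|F-Q|$ there. We combine \eqref{eq:excess}, the bound $\tanh(|Q|/2)\leq|Q|$, and \eqref{eq:peel} for $k=0$ and $k=1$. Since $w_k\geq c$, we have $\|F-Q\|_{L^2(P_k)}\leq C\|F-Q\|_{L^2(P_X)}$, and \eqref{eq:reg} absorbs this constant.

\medskip\noindent(ii) Note that $\hat x\leq3$. By \eqref{eq:reg}, the claim is trivial unless $\hat x$ is smaller than a constant of our choice. Set $r_k=w_kf_k$, $\hat r_k=\hat w_k\hat f_k$ and $G_k=\log(\hat r_k/r_k)$. Each $G_k$ is a quadratic, and Lemma~\ref{lem:gauss}(i) applied to the pair $(P_k,\hat P_k)$ gives $\|G_k\|_{L^2(P_k)}\leq C\hat x$. Let $S$ be the set where the plug-in rule differs from $\Phi^\star$.

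On $S\cap\{|Q|\leq1\}$ we have $|Q|\leq|G_0|+|G_1|$, so that $|Q|\leq2|G_k|$ for some $k$. We also have $|r_1-r_0|\leq2|Q|\,r_k$ for both values of $k$. This set thus contributes to \eqref{eq:excess} at most
\[
2\sum_k\E_k\bigl[|Q|\,\one{|Q|\leq2|G_k|}\bigr]\leq C\,\omega(\hat x)\,.
\]
On $S\cap\{|Q|>1\}$ we have $|\sqrt{r_1}-\sqrt{r_0}|\leq\sum_k|\sqrt{\hat r_k}-\sqrt{r_k}|$, and
\[
|r_1-r_0|=\coth(|Q|/4)\,(\sqrt{r_1}-\sqrt{r_0})^2\leq5\,(\sqrt{r_1}-\sqrt{r_0})^2.
\]
This set contributes at most $10\sum_k\int(\sqrt{\hat r_k}-\sqrt{r_k})^2\leq C\hat x^2\leq C\omega(\hat x)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:est} (control of the estimation error)}\label{a:est}

(i) Let $\hat\mu_k,\hat\Sigma_k$ be the parameters of $\hat P_k$. By Lemma~\ref{lem:gauss}(i),
\[
H(\hat P_k,P_k)^2\lesssim\|\Sigma_k^{-1/2}\hat\Sigma_k\Sigma_k^{-1/2}-I_d\|_F^2+\|\Sigma_k^{-1/2}(\hat\mu_k-\mu_k)\|^2.
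\]
Given the labels, and if $N_k>d$, the right-hand side has expectation $d(d+1)/(N_k-1)+d/N_k$. If $N_k\leq d$, we use $H\leq1$. In both cases, the conditional expectation of $H(\hat P_k,P_k)^2$ is at most $Cd^2/(N_k+1)$. We conclude with $\E(N_k+1)^{-1}\leq1/(nw_k)$, $\E(\hat w_1-w_1)^2\leq C/n$ and $\hat x\leq3$.

\medskip\noindent(ii) We use the small ball method of Mendelson \cite{Men15}. We may assume that $\eps_s$ is smaller than a constant of our choice, so that $n\eps_s^2=s\log(ep/s)$ and $n$ is large. Write $\|\cdot\|$ for the norm of $L^2(P_X)$ and $\PR_n$ for the empirical average. The error $\hat G=\hat Q_s-Q$ lies in a space $W$ spanned by the constant $1$, the monomials of $Q$ and $s$ further monomials. Let $\mathcal W$ be the collection of these spaces. Each has dimension at most $2s+1$, and $\log|\mathcal W|\leq n\eps_s^2$. Applying \eqref{eq:hyper} in each class shows that $\|G\|_{L^r(P_X)}\leq Cr\|G\|$ for all quadratics $G$ and all $r\geq2$.

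Let $J(q,r)=h(q+r)-h(q)-h'(q)r\geq0$. Since $h'(Q)=\eta$, the definition of $\hat Q_s$ gives
\begin{equation}\label{eq:basic}
\PR_nJ(Q,\hat G)\leq Z\,\|\hat G\|+\frac1n\,,\qquad Z:=\max_{W\in\mathcal W}\ \sup_{G\in W,\,\|G\|=1}\PR_n\bigl[(Y-\eta)G\bigr].
\end{equation}

\textit{The left-hand side.} By the Paley--Zygmund inequality, $P_X(|G|\geq\|G\|/2)\geq\pi_0$ for all quadratics $G$ and some constant $\pi_0>0$. With $M'=M\sqrt{2/\pi_0}$, Markov's inequality shows that the sets
\[
\{|G|\geq\|G\|/2\}\cap\{|Q|\leq M'\}
\]
have probability at least $\pi_0/2$. As $G$ ranges over a given $W$, they form a class of VC dimension at most $Cs$. For a class of VC dimension $V$, the uniform deviation of the empirical measure exceeds $C\sqrt{V/n}+y$ with probability at most $e^{-2ny^2}$ \cite[Chapters~6 and~13]{BLM13}. We take a union bound over $\mathcal W$. With probability at least $1-e^{-cn}$, all these sets then have empirical measure at least $\pi_0/4$. For $|q|\leq M'$, convexity gives $J(q,r)\geq c\min\{r^2,|r|\}$. On this event, therefore,
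\begin{equation}\label{eq:curv}
\PR_nJ(Q,\hat G)\geq c_1\min\{\|\hat G\|^2,\|\hat G\|\}\,.
\end{equation}

\textit{The right-hand side.} The unit sphere of each $W$ has a $1/2$-net of cardinality at most $5^{2s+1}$, and $Z$ is at most twice the maximum over these nets. Each variable $(Y-\eta)G$ is centered and has $L^r$ norm at most $Cr$. Bernstein's inequality \cite[Theorem~2.10]{BLM13} and a union bound yield
\[
\PR\bigl(Z>C(\eps_s+\sqrt{y/n}+y/n)\bigr)\leq e^{-y}\qquad\text{for all }y>0\,.
\]
Hence $\E Z^2\leq C\eps_s^2$ and $\PR(Z>c_1/2)\leq e^{-cn}$.

\textit{Conclusion.} Suppose that \eqref{eq:curv} holds and that $Z\leq c_1/2$. Since $n$ is large, \eqref{eq:basic} rules out $\|\hat G\|>1$, and it then gives $\|\hat G\|^2\leq C(Z^2+1/n)$. The complementary event has probability at most $2e^{-cn}\leq C\eps_s^2$. \hfill$\square$

\section{Proof of the minimax lower bound (Theorem~\ref{thm:lower})}\label{a:lower}

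The three steps below follow the plan of \cite{GGM}. The geometric ingredient is proved in Section~\ref{a:geom}, and two standard results are recalled in Section~\ref{a:known}.

\subsection{Proof of Theorem~\ref{thm:lower}}

After exchanging the labels if necessary, we have $\kappa\leq0$. We write $x=(y,z)\in\R^2\times\R^{d-2}$. Let $B\geq2$ be an absolute constant, fixed in Step~2. We set
\[
\tau=c_0\,\eps_s\,,\qquad t=B\tau\,,
\]
where the constant $c_0>0$ is small enough for the requirements below, and such that $t\leq\eps_s/2$.

\parhead{Step 1: a finite family of distributions.}

\noindent\textit{The fixed component.} Set $u'=g+t$ and $u=|\kappa|+g+t$, and let $\gamma$ be the density of $\cN(0,\mathrm{diag}(e^{-2u},e^{2u'}))$ on $\R^2$. Since $\kappa+u-u'=0$,
\begin{equation}\label{eq:T}
T(y):=\kappa+\log\frac{\gamma(y)}{\varphi(y)}=A'y_2^2-Ay_1^2\,,\qquad A=\frac{e^{2u}-1}2\asymp u\,,\qquad A'=\frac{1-e^{-2u'}}2\asymp u'\,.
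\end{equation}

\noindent\textit{The perturbations.} The functions $z_i$, $z_iz_j$ for $i<j$, and $(z_i^2-1)/\sqrt2$ are centered and orthonormal under $\varphi$. There are $p'=(d-2)(d+1)/2\geq2p/9$ of them. For a unit vector $\alpha\in\R^{p'}$, let $R_\alpha$ be their linear combination with coefficients $\alpha$. By \eqref{eq:hyper}, $\int e^{\lambda R_\alpha}\varphi\leq e^{C\lambda^2}$ for $|\lambda|\leq c$. We set
\[
L_\alpha:=\tau R_\alpha-\Lambda_\alpha\,,\qquad\Lambda_\alpha:=\log\int e^{\tau R_\alpha}\varphi\in[0,C\tau^2]\,.
\]
Then $e^{L_\alpha}\varphi$ is a nondegenerate Gaussian density on $\R^{d-2}$, and $\int(e^{L_\alpha}-1)^2\varphi\leq C\tau^2$.

Let $\cA$ be the set given by Lemma~\ref{lem:VG} in dimension $p'$, with sparsity $s'=\min\{s-2,p'\}$. Since $2s/9\leq s'\leq s$,
\begin{equation}\label{eq:card}
\log|\cA|\geq c\,s\log(ep/s)\geq c\,n\eps_s^2\,.
\end{equation}
For $\alpha\in\cA$, let $\theta_\alpha$ be the parameter with log-odds $\kappa$ and densities
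\[
f_0(y,z)=\varphi(y)\varphi(z)\,,\qquad f_1(y,z)=\gamma(y)\,e^{L_\alpha(z)}\varphi(z)\,.
\]
Its score $Q_\alpha=T(y)+L_\alpha(z)$ has at most $s$ non-constant monomials. By \eqref{eq:cosh}, its separation is at least $u\geq|\kappa|+g\geq\Delta$. Finally, $u\leq K+1$, so $\E\,Q_\alpha(X)^2$ is bounded by a constant $M_0^2$ depending only on $K$. Hence $\theta_\alpha\in\Theta_s(\kappa,\Delta,M)$.

\parhead{Step 2: no decision rule suits two members of the family.} We show that there is a constant $c_2>0$ such that, for all $\alpha\neq\beta$ in $\cA$ and all measurable $\Phi:\R^d\to\{0,1\}$,
\begin{equation}\label{eq:pair}
\cE_{\theta_\alpha}(\Phi)+\cE_{\theta_\beta}(\Phi)\geq2c_2\,\omega(t)\,.
\end{equation}
We work under $P_0=\cN(0,I_d)$. The quadratic $R_\alpha-R_\beta$ has $L^2$ norm at least $1/\sqrt2$. By \eqref{eq:hyper} and the Paley--Zygmund inequality, $|R_\alpha-R_\beta|\geq1/3$ with probability at least an absolute constant $\pi_1>0$. We choose $B$ so that $(B-1)^{-2}\leq\pi_1/4$. By Chebyshev's inequality, and for $c_0$ small enough, the event
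\[
\Omega:=\bigl\{|L_\alpha|\leq t,\ |L_\beta|\leq t,\ |L_\alpha-L_\beta|\geq\tau/4\bigr\}
\]
has probability at least $\pi_1/2$. It depends only on $z$.

Let $\Omega'\subseteq\Omega$ be the event that, in addition, $-T(y)$ lies in the middle third of the interval with endpoints $L_\alpha(z)$ and $L_\beta(z)$. This middle third is contained in $[-t,t]$ and has length at least $\tau/12$. Since $y$ and $z$ are independent, Lemma~\ref{lem:saddle} gives
\[
P_0(\Omega')\geq c\,\tau\,\omega(t)/t^2.
\]
On $\Omega'$, the scores $Q_\alpha$ and $Q_\beta$ have opposite signs, so $\Phi$ disagrees with one of the two Bayes classifiers. Their absolute values lie in $[\tau/12,1]$, so $|e^{Q_\alpha}-1|$ and $|e^{Q_\beta}-1|$ are at least $\tau/24$. By \eqref{eq:excess} and $|w_1f_1-w_0f_0|=w_0f_0|e^Q-1|$, the left-hand side of \eqref{eq:pair} is at least $w_0\tau P_0(\Omega')/24$. Since $t=B\tau$, this proves \eqref{eq:pair}.

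\parhead{Step 3: reduction to a testing problem.} Let $\hat\Phi$ be any classifier, and let $\PR_\alpha$ be the law of the sample under $\theta_\alpha$. By \eqref{eq:pair}, the events
\[
E_\alpha:=\bigl\{\cE_{\theta_\alpha}(\hat\Phi)<c_2\,\omega(t)\bigr\},\qquad\alpha\in\cA\,,
\]
are disjoint. Two members of the family differ only by the law of $z$ in class $1$. Using $\int(R_\alpha-R_\beta)\varphi=0$ and the Cauchy--Schwarz inequality, we get
\[
\KL(\PR_\alpha,\PR_\beta)=nw_1\Bigl(\tau\int(R_\alpha-R_\beta)(e^{L_\alpha}-1)\varphi+\Lambda_\beta-\Lambda_\alpha\Bigr)\leq Cn\tau^2.
\]
By \eqref{eq:card}, this is at most $\frac12\log|\cA|$ if $c_0$ is small enough. Lemma~\ref{lem:birge} then provides some $\alpha\in\cA$ with $\PR_\alpha(E_\alpha)\leq2e/(2e+1)$. For this $\alpha$,
\[
\E_{\theta_\alpha}\cE_{\theta_\alpha}(\hat\Phi)\geq\frac{c_2\,\omega(t)}{2e+1}\geq c\,\omega(\eps_s)\,,
\]
where the last inequality follows from \eqref{eq:reg} and $t=Bc_0\eps_s$. \hfill$\square$

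\subsection{A geometric lemma}\label{a:geom}

The next result plays the role that the Gaussian measure of a double cone plays in \cite{GGM}. It also shows that the margin function $\psi$ of Proposition~\ref{prop:margin} cannot be improved.

\begin{lem}\label{lem:saddle}
If $y\sim\cN(0,I_2)$, the variable $T(y)$ defined in \eqref{eq:T} has a density at least $c\,\omega(t)/t^2$ almost everywhere on $[-t,t]$.
\end{lem}

\begin{proof}
We have $T=\xi_+\xi_-$, where $\xi_\pm=\sqrt{A'}\,y_2\pm\sqrt A\,y_1$. Recall that $A\asymp u$, $A'\asymp u'$ and $u\geq u'$. On the square $\{|\xi_\pm|\leq3\sqrt{u'}\}$, the vector $y$ is therefore bounded by a constant, and the joint density of $(\xi_+,\xi_-)$ is at least $c/\sqrt{uu'}$. Let $0<|r|\leq t$, and note that $t\leq u'$. The density of the product $\xi_+\xi_-$ at $r$ is at least
\[
\frac c{\sqrt{uu'}}\int_{|r|/(3\sqrt{u'})}^{3\sqrt{u'}}\frac{d\xi}\xi=\frac c{\sqrt{uu'}}\log\frac{9u'}{|r|}\geq\frac{c\,\log(e+g/t)}{\sqrt{(|\kappa|+g+t)(g+t)}}\,.\qedhere
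\]
\end{proof}

\subsection{Two classical lemmas}\label{a:known}

\begin{lem}[Sparse Varshamov--Gilbert bound]\label{lem:VG}
For $1\leq s'\leq p'$, there is a set $\cA$ of at least two unit vectors of $\R^{p'}$, each with at most $s'$ nonzero entries, with pairwise distances at least $1/\sqrt2$, and such that $\log|\cA|\geq c\,s'\log(ep'/s')$ for an absolute constant $c>0$.
\end{lem}

\begin{proof}
If $p'<4$, take a basis vector and its opposite. Otherwise, let $r=\min\{s',\lfloor p'/4\rfloor\}$. By \cite[Lemma~4.10]{Mas07}, there is a set of binary vectors with exactly $r$ ones, pairwise Hamming distances larger than $r/2$, and log-cardinality at least $0.233\,r\log(p'/r)$. It suffices to divide these vectors by $\sqrt r$.
\end{proof}

The last lemma is Birg\'e's version of Fano's inequality \cite[Corollary~2.18]{Mas07}.

\begin{lem}\label{lem:birge}
Let $N\geq2$, let $\PR_1,\ldots,\PR_N$ be probability distributions on the same space, and let $E_1,\ldots,E_N$ be disjoint events. Then
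\[
\min_i\PR_i(E_i)\leq\max\Bigl\{\frac{2e}{2e+1},\ \frac{\max_{i,j}\KL(\PR_i,\PR_j)}{\log N}\Bigr\}.
\]
\end{lem}

\begin{thebibliography}{99}
\bibitem{And03} T.~W. Anderson. \emph{An Introduction to Multivariate Statistical Analysis}. Wiley, third edition, 2003.
\bibitem{AT07} J.-Y. Audibert and A.~B. Tsybakov. Fast learning rates for plug-in classifiers. \emph{Ann. Statist.}, 35:608--633, 2007.
\bibitem{BW23} X.~Bing and M.~Wegkamp. Optimal discriminant analysis in high-dimensional latent factor models. arXiv:2210.12862, 2022.
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CZ19} T.~T. Cai and L.~Zhang. High dimensional linear discriminant analysis: optimality, adaptive algorithm and missing data. \emph{J. R. Stat. Soc. Ser. B}, 81:675--705, 2019.
\bibitem{CZ21} T.~T. Cai and L.~Zhang. A convex optimization approach to high-dimensional sparse quadratic discriminant analysis. \emph{Ann. Statist.}, 49:1537--1568, 2021.
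\bibitem{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 8:233--248, 2001.
\bibitem{DGL96} L.~Devroye, L.~Gy\"orfi, and G.~Lugosi. \emph{A Probabilistic Theory of Pattern Recognition}. Springer, 1996.
\bibitem{DMR18} L.~Devroye, A.~Mehrabian, and T.~Reddad. The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693, 2018.
\bibitem{FKLZ15} Y.~Fan, Y.~Kong, D.~Li, and Z.~Zheng. Innovated interaction screening for high-dimensional nonlinear classification. \emph{Ann. Statist.}, 43:1243--1272, 2015.
\bibitem{GGM} S.~Gadat, S.~Gerchinovitz, and C.~Marteau. Optimal functional supervised classification with separation condition. \emph{Bernoulli}, 26:1797--1831, 2020.
\bibitem{Gir08} R.~Girard. High dimensional Gaussian classification. arXiv:0806.0729, 2008.
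\bibitem{GNSU19} F.~G\"otze, A.~Naumov, V.~Spokoiny, and V.~Ulyanov. Large ball probabilities, Gaussian comparison and anti-concentration. \emph{Bernoulli}, 25:2538--2563, 2019.
\bibitem{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{JWL18} B.~Jiang, X.~Wang, and C.~Leng. A direct approach for sparse quadratic discriminant analysis. \emph{J. Mach. Learn. Res.}, 19, 2018.
\bibitem{LS15} Q.~Li and J.~Shao. Sparse quadratic discriminant analysis for high dimensional data. \emph{Statist. Sinica}, 25:457--473, 2015.
\bibitem{MT99} E.~Mammen and A.~B. Tsybakov. Smooth discrimination analysis. \emph{Ann. Statist.}, 27:1808--1829, 1999.
\bibitem{Mas07} P.~Massart. \emph{Concentration Inequalities and Model Selection}. Lecture Notes in Mathematics 1896. Springer, 2007.
\bibitem{Men15} S.~Mendelson. Learning without concentration. \emph{J. ACM}, 62(3), 2015.
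\bibitem{MR26} S.~Meng and M.~Rei{\ss}. Fast rates for the classification of Ornstein--Uhlenbeck paths. arXiv:2610.39726, 2026.
\bibitem{WSCL24} S.~Wang, Z.~Shang, G.~Cao, and J.~S. Liu. Optimal classification for functional data. \emph{Statist. Sinica}, 34, 2024.
\end{thebibliography}

\end{document}
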